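\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\EE{\mathcal{E}}
\def\d{\partial}
\def\IC{\mathrm{IC}}
\def\ord{\mathrm{ord}}

\begin{document}

\title{When does the stationary phase expansion\\ of a Fourier transform terminate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, in any number $n$ of variables, the holomorphic functions $f$ for which the stationary phase expansion of $\int g\,e^{(f+\xi\cdot\eta)/\hbar}d\xi$ is finite for some $g\ne0$. This happens exactly when the graph of $f$ is swept out by algebraic varieties whose duals sweep out the dual hypersurface, and each of which carries a local system with no vanishing cycles off its dual. For algebraic $f$ the condition is the vanishing of one Euler characteristic. The local systems can be taken of geometric origin, and $g$ can be chosen so that there are at most $\max(1,n/2)$ terms. For $n\le3$ we thus obtain a criterion for one loop exactness in the sense of Kontsevich and Odesskii. We also find all nodal hypersurfaces with these properties, and relate termination to the uncertainty principle over finite fields.
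\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich and Odesskii \cite{KO}, continuing the study of elementary Fourier transforms in \cite{EKP}, found many integrals for which the stationary phase approximation has no corrections. One of them is
$$\int \exp\frac1\hbar\Big(\xi_1\xi_2+\frac{\xi_1}{\xi_2}+\frac{\xi_2}{\xi_1}+\xi_1\eta_1+\xi_2\eta_2\Big)\,d\xi_1d\xi_2 .$$
Others come from the Kummer quartic and the Segre cubic, and were verified by direct computation. The paper \cite{KO} classifies such integrals in one variable and gives partial results in two. We show that in every dimension they have a single source, and that this source is topological.

Let $f$ be a holomorphic function on a domain in $\C^n$ whose Hessian is not identically zero, and let $\O$ be the ring of holomorphic functions on this domain. We always allow the domain to be replaced by a smaller one. So we may assume that $\eta=-f'(\xi)$ is a change of coordinates, and the stationary phase method gives
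\begin{equation}\label{sp}
\int g\,e^{\frac{f+\xi\cdot\eta}{\hbar}}d\xi=(2\pi\hbar)^{\frac n2}\,J\,S(g)\,e^{\frac{\hat f}{\hbar}},\qquad S=1+\hbar A_1+\hbar^2A_2+\dots
\end{equation}
Here $\hat f=f+\xi\cdot\eta$ is the Legendre transform, $J=\det(-f'')^{-1/2}$, and $A_k$ is a differential operator of order at most $2k$. In \cite{KO} the function $f$ is called {\it admissible} if $S(g)=g$ for some non-zero $g\in\O$.

{\bf Definition 1.1.} The function $f$ is {\it terminating} if $S(g)\in\O[\hbar]$ for some non-zero $g\in\O[\hbar]$.

Admissible functions are terminating, and Conjecture 9.5 of \cite{KO} predicts the converse. Put $V=\C^{n+2}$. Let $\Sigma=\{(1:\xi:f(\xi))\}\subset\P(V)$ be the graph of $f$, and let $\gamma:\Sigma\to\widehat\Sigma\subset\P(V^*)$ be the Gauss map onto the dual hypersurface. We apply the words admissible and terminating to $\Sigma$ as well.

For an irreducible projective variety $X\subset\P(V)$ with dual variety $X^\vee$, write $C\subset V$ and $\hat C\subset V^*$ for the two cones. By a local system on $C$ we mean one on a smooth dense Zariski open subset. Its intersection complex is denoted by $\IC(\LL)$.

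{\bf Definition 1.2.} The variety $X$ is {\it lacunary} if there is an irreducible local system $\LL$ on $C$ such that, for every linear function $y\notin\hat C$, the complex $Ry_*\IC(\LL)$ on $\A^1$ has constant cohomology sheaves.

The name refers to Petrovsky's lacunas, which are also governed by vanishing cycles. Below, {\it very general} means outside a countable union of proper closed analytic subsets, and {\it geometric origin} is understood as in \cite[6.2.4]{BBD}.

\medskip
{\bf Theorem 1.1.} {\it The following conditions are equivalent.

{\bf (a)} The function $f$ is terminating.

{\bf (b)} There is a non-zero $g\in\O$ with $A_kg=0$ for all $k>\max(0,\frac n2-1)$.

{\bf (c)} An open part of $\Sigma$ has a holomorphic submersion $t$ onto a ball $T$ of dimension $\nu\ge0$, whose very general fibre is an open part of a lacunary variety $X_t$ with $\dim X_t^\vee=\dim X_t=n-\nu$.

The local systems in (c) can be chosen of geometric origin. If $\Sigma$ is algebraic, one can take $\nu=0$.}

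\medskip
{\bf Corollary 1.1.} {\it Let $f$ be algebraic, let $C$ be the cone over the closure of $\Sigma$, and let $H\subset V$ be a generic affine hyperplane. Then $f$ is terminating if and only if
$$\chi\big(C\setminus H,\ \IC(\LL)\big)=0$$
for some irreducible local system $\LL$ on $C$.}

\medskip
{\bf Corollary 1.2.} {\it For $n\le3$ a function is admissible if and only if it satisfies (c). In particular, Conjecture 9.5 of \cite{KO} holds for $n\le3$.}

\medskip
The system of equations for $g$ can be far from holonomic, so there is no evident reason for a local system to exist. It is supplied by the next theorem. Let $D$ be the Weyl algebra of $V$, with generators $x_i$ and $y_i=-\d_{x_i}$. The {\it support} and the {\it Fourier support} of a $D$-module are its supports over $\C[x]$ and over $\C[y]$. For closed subsets $X\subset V$ and $Y\subset V^*$, let $\CC(X,Y)$ be the category of $D$-modules with support in $X$ and Fourier support in $Y$.

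\medskip
{\bf Theorem 1.2.} {\it Let $X\subset V$ be an irreducible subvariety and $Y\subset V^*$ a closed algebraic cone. The following conditions are equivalent.

{\bf (i)} $\CC(X,Y)$ contains a finitely generated module with support $X$.

{\bf (ii)} $\CC(X,Y)$ contains a simple regular holonomic module of geometric origin with support $X$.

{\bf (iii)} There is an irreducible local system $\LL$ on $X$ such that $Ry_*\IC(\LL)$ has constant cohomology sheaves for all $y\notin Y$.

{\bf (iv)} There is a tempered distribution on the complex space $V$ whose support is a Zariski dense subset of $X$ and whose Fourier transform is supported in $Y$.}

\medskip
{\bf Remark 1.1.} The passage to the cones in $V$ and $V^*$ is due to \cite{KO}. Regular holonomic modules are proposed there (Section 4.5) as a special way of finding admissible functions. Theorems 1.1 and 1.2 show that they account for every terminating hypersurface. They also show that the formal identities are always accompanied by true identities between distributions. Finite expansions for convex hypersurfaces with particular amplitudes were studied by Agranovsky \cite{Ag}.

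{\bf Remark 1.2.} We do not decide whether terminating functions are admissible for $n\ge4$. In these dimensions (c) is necessary for admissibility, and it is sufficient for an expansion with at most $n/2$ terms.

\medskip
The paper is arranged as follows. Section 2 translates between amplitudes and $D$-modules, with parameters. Section 3 proves Theorem 1.2 by alternating two local cohomology functors. Section 4 proves (c)$\Rightarrow$(b) by Hodge theory, and Section 5 proves (a)$\Rightarrow$(c) by polynomial approximation. The implication (b)$\Rightarrow$(a) is trivial. Section 6 contains examples and the classification of nodal hypersurfaces, which proves Conjecture 9.4 of \cite{KO}. Section 7 treats finite fields, and Section 8 lists open questions. Standard facts on $D$-modules are taken from \cite{HTT}.

\section{Formal wave functions with parameters}

\subsection{The homogeneous form of the transform}

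The expansion (\ref{sp}) is linear over $\C((\hbar))$, and it is compatible with differentiation under the integral sign and with integration by parts \cite[Section 2]{KO}. Let $S_k(G)$ be the coefficient of $\hbar^k$ in $S(G)$, and put
$$\O_a=\O+\O\hbar^{-1}+\dots+\O\hbar^{-a}.$$
Thus $f$ is terminating if and only if $S(g)$ is a finite sum for some $a$ and some non-zero $g\in\O_a$.

Following \cite[Sections 3.1, 4.2]{KO}, put $x_0=s$, $y_{n+1}=\tau$ and $\hbar=(s\tau)^{-1}$, and put $x_i=s\xi_i$, $y_i=\tau\eta_i$ for $1\le i\le n$. For $b\in\Q$ and $G\in\O_a$ consider the wave function
\begin{equation}\label{psi}
\psi=s^{b-\frac n2}\,G(\xi,\hbar)\,e^{s\tau f(\xi)} .
\end{equation}
The algebra $D$ acts on such expressions, with $x_{n+1}=\d_\tau$. The amplitude is polynomial in $\tau$, and we identify $\tau^je^{s\tau f}$ with $(-\d_{x_{n+1}})^j\delta(x_{n+1}-sf)$. So $\psi$ is a finite combination, with holomorphic coefficients, of derivatives of the delta function of the cone over $\Sigma$.

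The formal Fourier transform in $x_1,\dots,x_n$ is injective and $D$-linear. Up to a constant it sends $\psi$ to
\begin{equation}\label{psihat}
\hat\psi=s^{b}\,\tau^{-\frac n2}\,J\,S(G)\,e^{s\tau\hat f(\eta)} ,
\end{equation}
on which $y_0$ acts as $-\d_s$. If the amplitude in (\ref{psihat}) is polynomial in $s$, then $\hat\psi$ is in the same way a combination of derivatives of $\delta(y_0+\tau\hat f)$. This is the delta function of the cone over $\widehat\Sigma$.

\subsection{Families of subvarieties}

Suppose that $\Sigma$ is a product of two balls with coordinates $(t,u)$, where $t\in T$ and $\dim T=\nu\ge0$. The fibres $\Sigma_t$ have dimension $r=n-\nu$. By means of $\gamma$ we also regard $t$ as a function on $\widehat\Sigma$.

A {\it family of amplitudes} is a differential operator
$$Q(h)=\sum_\beta q_\beta\,\d_t^\beta h,\qquad q_\beta\in\O_a,$$
applied to functions $h(t)$. Let $\Psi(h)$ and $\hat\Psi(h)$ be given by (\ref{psi}) and (\ref{psihat}) with $G=Q(h)$. Substituting $h=\delta(t-t_0)$ in $\Psi$ gives its {\it specialization} $\Psi_{t_0}$, a combination of derivatives of the delta function of the cone over $\Sigma_{t_0}$. A non-zero operator of this kind has non-zero general specialization.

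Let $P(t,y)=\sum p_\mu(t)y^\mu$ be homogeneous in $y$ and holomorphic in $t$. It acts by $(P\Psi)(h)=\sum y^\mu\Psi(p_\mu h)$, so that $(P\Psi)_{t_0}=P(t_0,y)\Psi_{t_0}$. Polynomials in $x$ act similarly.

To compute $P\hat\Psi$, consider series $\sum\hbar^kB_k$, where the $B_k$ are differential operators from functions of $t$ to $\O$. Define commuting operators on such series by
$$\theta_i(B)=B\circ t_i-t_iB,\qquad w(\hbar^kB)=(k-b)\,\hbar^{k+1}B .$$
The $\theta_i$ lower the order and $w$ raises the power of $\hbar$, so the ring $\O[[\theta,w]]$ acts. On the amplitude in (\ref{psihat}) the operator $y_0$ acts as $\tau(w-\hat f)$. Hence, up to a power of $\tau$, the polynomial $P$ acts on the series $SQ$ by
\begin{equation}\label{act}
P(t+\theta;\ w-\hat f,\ \eta,\ 1)\in\O[[\theta,w]] .
\end{equation}
This element lies in the ideal $(\theta,w)$ exactly when $P(t,\cdot)$ vanishes on $\gamma(\Sigma_t)$ for all $t$.

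We shall use Cramer's rule in the following form. For very general $t_0$, every polynomial vanishing on $\Sigma_{t_0}$, or on $\gamma(\Sigma_{t_0})$, belongs to a holomorphic family with the same property for all $t$.

In the next two lemmas we assume that a very general $\Sigma_t$ is an open part of a projective variety $X_t$, with cone $C_t$.

\medskip
{\bf Lemma 2.2.1.} {\it Suppose that $Q\ne0$, $b\in\Z$, and $S_kQ=0$ for $k>b$. Then for very general $t$ we have $\dim X_t^\vee=r$, and $D\Psi_t$ is a module in $\CC(C_t,\hat C_t)$ with support $C_t$.}

{\bf Proof.} The series $SQ$ is finite and $w$ kills $\hbar^b$, so $SQ$ is killed by a power of $(\theta,w)$. Hence $\Psi_t$ is killed by a power of the ideal of $\gamma(\Sigma_t)$. Being a non-zero delta function on the cone over $\Sigma_t$, it generates a module with support $C_t$. It remains to show that $\gamma(\Sigma_t)$ is an open part of $X_t^\vee$.

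Since $\hat\Psi$ is polynomial in $s$, it has specializations $\hat\Psi_t\ne0$, which are delta functions on the cone over $\gamma(\Sigma_t)$. A family of polynomials in $x$ vanishing on $\Sigma_t$ acts nilpotently on $\Psi$, hence on $\hat\Psi$. So $\hat\Psi_t$ is killed by a power of the ideal of $X_t$, which acts by differential operators in $y$ with constant coefficients. Looking at the highest normal derivatives, we see that this ideal vanishes on the conormal bundle of $\gamma(\Sigma_t)$. That bundle is thus a conic Lagrangian whose image in $\P(V)$ lies in $X_t$ and contains $\Sigma_t$. Therefore it is an open part of the conormal variety of $X_t$. $\square$

\medskip
{\bf Lemma 2.2.2.} {\it Suppose that $\dim X_t^\vee=r$ for very general $t$. Fix $m$ and $b$, and let $T'\subset T$ be a set not contained in a countable union of proper analytic subsets. Suppose that for each $t\in T'$ there is a non-zero germ $g_t$ on $\Sigma_t$ such that the specialization $\Psi_t$ formed with $Q=g_t$ is killed by the $m$-th power of the ideal of $X_t^\vee$. Then $b\in\Z_{\ge0}$, and there is a non-zero $g\in\O$ with $A_k(gh)=0$ for all $k>b$ and all functions $h(t)$.}

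{\bf Proof.} We have $\gamma(\Sigma_t)\subset X_t^\vee$, and the dimensions agree. So there are families $P_0(t,y),\dots,P_\nu(t,y)$ vanishing on $X_t^\vee$ whose differentials in $y$ are independent at a general point of $\gamma(\Sigma_t)$. Near such a point their images (\ref{act}) generate $(\theta,w)$.

Let $Q$ be multiplication by an unknown function $g$, and consider the equations $P_{i_1}\cdots P_{i_m}\Psi=0$. They can be checked on specializations. So they form a finite linear system $L_jg=0$ which contains only derivatives in $u$.

The $L_j$ generate a proper left ideal in the ring of differential operators in $u$ with meromorphic coefficients. Indeed, an identity $1=\sum B_jL_j$ could be restricted to some fibre with $t\in T'$, and would give $g_t=0$. The ring of all differential operators is free over this ring, so the ideal generated there is also proper. By the Cartan--K\"ahler--Janet existence theorem \cite{Ma}, the system has a non-zero holomorphic solution $g$ on some open set.

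Now $w^m$ kills $SQ$, which means that
$$(k-b)(k-b+1)\cdots(k-b+m-1)\,A_k(gh)=0\qquad\text{for all }k\ge0 .$$
Taking $k=0$ gives $b\in\Z_{\ge0}$, and taking $k>b$ gives the rest. $\square$

\section{$D$-modules with two prescribed supports}

In this section $N=\dim V$, and $X,Y$ are as in Theorem 1.2. If $X$ is also a cone, then the singular support of a finitely generated $M\in\CC(X,Y)$ satisfies
\begin{equation}\label{ss}
SS(M)\subset X\times Y .
\end{equation}
This is because homogeneous polynomials in $x$ or in $y$ are their own symbols.

\subsection{The topological condition}

The following lemma is known; compare \cite{Br,IT}.

\medskip
{\bf Lemma 3.1.1.} {\it Let $M$ be regular holonomic, with perverse sheaf $P$. The derived fibre of the Fourier transform of $M$ at $y\ne0$ vanishes if and only if $Ry_*P$ has constant cohomology sheaves. The generic rank of the Fourier transform is $\chi(V\setminus H,P)$ for a generic affine hyperplane $H$.}

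{\bf Proof.} The fibre is the de Rham cohomology of the direct image $y_+M$, twisted by the exponential of the coordinate on $\A^1$. For a regular holonomic module $K$ on $\A^1$, the twisted cohomology sits in one degree. Its dimension is the total number of vanishing cycles of $K$, which equals $\chi(\A^1\setminus\{c\},K)$ for general $c$. This number is zero only for constant $K$. $\square$

\medskip
This proves (ii)$\Rightarrow$(iii)$\Rightarrow$(i) in Theorem 1.2. It also reduces Corollary 1.1 to Theorem 1.1, as follows. The Fourier support $Y$ of the simple module attached to $\IC(\LL)$ is irreducible, and it is a cone by the lemma. It contains the hypersurface $\hat C$ by (\ref{ss}). So $Y=\hat C$ if and only if $Y\ne V^*$, that is, if and only if $\chi(C\setminus H,\IC(\LL))=0$.

\subsection{Alternating local cohomology}

Let $\Gamma_X$ be derived local cohomology with support in $X$, given by the \v Cech complex on generators of the ideal of $X$. Let $\Gamma_Y$ be the same construction with polynomials in $y$. Each of these functors $\Gamma$ has the following properties.
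\begin{itemize}
\item It preserves complexes in degrees $\ge0$, and it has a natural map to the identity.
\item For a module $K$, the module $H^0(\Gamma K)$ is the largest submodule of $K$ satisfying the corresponding support condition. If $K$ itself satisfies it, then $\Gamma K=K$.
\item $R{\rm Hom}_D(M,\Gamma K)=R{\rm Hom}_D(M,K)$ for $M\in\CC(X,Y)$.
\end{itemize}

The idea is to imitate von Neumann's method of alternating projections. We apply both functors to the left action on the bimodule $D$. A bimodule is the same as a module on $V\times V$, and $D$ is the delta function of the diagonal. Put
$$K_k=\Gamma_X(\Gamma_Y\Gamma_X)^kD .$$
To describe $K_k$, let $Z=X^{k+1}\times Y^k$ inside $A=V^{k+1}\times(V^*)^k$, and put
$$\Phi=\sum_{i=1}^ky^{(i)}\cdot(x^{(i)}-x^{(i-1)}),\qquad \pi=(\Phi,x^{(0)},x^{(k)}):A\to\A^1\times V\times V .$$
Let $B_k=\pi_+\Gamma_Z\O_A$.

\medskip
{\bf Lemma 3.2.1.} {\it Every simple constituent of $H^i(B_k)$ has the form $\O\boxtimes G$ or $\delta_0\boxtimes G$. The modules $G$ of the second kind are the constituents of $H^i(K_k)$. In particular, $H^i(K_k)$ is regular holonomic and its constituents are of geometric origin.}

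{\bf Proof.} The functor $\Gamma_X$ is the derived tensor product with $\Gamma_X\O$. The functor $\Gamma_Y$ is the same operation conjugated by the Fourier transform, which has kernel $e^{x\cdot y}$. By base change, $K_k$ is the direct image of $e^{\Phi}\,\Gamma_Z\O_A$ on $V\times V$. So it is obtained from $B_k$ by integrating over $\A^1$ against the exponential.

Rescaling all the $y^{(i)}$ preserves $Z$ and rescales $\Phi$. Hence the modules $H^i(B_k)$ are equivariant for the scaling of $\A^1$, and their simple constituents have the stated form. Integration against the exponential kills $\O\boxtimes G$ and sends $\delta_0\boxtimes G$ to $G$. Finally, $B_k$ is regular and of geometric origin by construction. $\square$

\medskip
{\bf Lemma 3.2.2.} {\it Fix $j$. For all large $k$ the left modules $H^i(K_k)$, $i\le j$, belong to $\CC(X,Y)$. The same holds if the bimodule $D$ is replaced by a holonomic $D$-module.}

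{\bf Proof.} Let $K$ run through the complexes obtained by applying $\Gamma_X$ and $\Gamma_Y$ in turn. They are all in degrees $\ge0$. Suppose by induction that the cohomology of $\tau_{<j}K$ lies in $\CC(X,Y)$, and let $\Gamma$ be the next functor. Then $\Gamma\tau_{<j}K=\tau_{<j}K$, so there is a triangle
$$\tau_{<j}K\to\Gamma K\to\Gamma\tau_{\ge j}K .$$
It shows that $\tau_{<j}\Gamma K=\tau_{<j}K$ and $H^j(\Gamma K)=H^0\Gamma H^j(K)\subset H^j(K)$. So from this point on the modules $H^j$ form a decreasing chain. They are holonomic, hence of finite length, and the chain stabilizes. Its stable term satisfies both support conditions. $\square$

\subsection{Proof of Theorem 1.2}

Call a holonomic bimodule {\it dominant} if the first projection of its support is dense in $X$.

\medskip
{\bf Lemma 3.3.1.} {\it If $H^i(K_k)$ is dominant and lies in $\CC(X,Y)$ as a left module, then (ii) holds.}

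{\bf Proof.} Put $G=H^i(K_k)$. Let $W\subset X\times V$ be the constructible set where the $!$-fibres of $G$ are non-zero; it is dense in the support. Let $e$ be the dimension of $W_x$ for general $x\in X$, and let $\Lambda\subset V$ be a general affine subspace of codimension $e$. Take the $!$-restriction of $G$ to $V\times\Lambda$ and push it forward to $V$.

The result $G'$ is a Koszul complex on $G$, built from operators of the right action. So its cohomology lies in $\CC(X,Y)$. It is also regular holonomic and of geometric origin. For general $x\in X$ the set $W_x\cap\Lambda$ is finite and non-empty, so by base change the $!$-fibre of $G'$ at $x$ is non-zero. Hence some simple constituent of the cohomology of $G'$ has support $X$. $\square$

\medskip
{\bf (i)$\Rightarrow$(ii).} Let $M$ be as in (i), and choose $k$ as in Lemma 3.2.2 with $j=N$. Suppose that no $H^i(K_k)$ with $i\le N$ is dominant. Then there is a polynomial $h(x)$, non-zero on $X$, such that $\tau_{\le N}K_k$ becomes zero after inverting $h$ on the left. Therefore the composite
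$$\tau_{\le N}K_k\to D\to D[h^{-1}]$$
is zero in the derived category of left modules.

For $i\le N$ we have
$${\rm Ext}^i(M,\tau_{\le N}K_k)={\rm Ext}^i(M,K_k)={\rm Ext}^i(M,D).$$
So the map ${\rm Ext}^i(M,D)\to{\rm Ext}^i(M,D[h^{-1}])$ is zero. Its image generates the target as a right $D[h^{-1}]$-module, so the target vanishes. It also vanishes for $i>N$, since $D$ has global dimension $N$. Thus the dual of $M[h^{-1}]$ is zero, and $M[h^{-1}]=0$ by biduality. This contradicts the assumption that $M$ has support $X$. Now Lemma 3.3.1 applies.

\medskip
{\bf (iv)$\Rightarrow$(i).} A tempered distribution has finite order. So the given distribution is killed by a power of the ideal of $X$, and its Fourier transform by a power of the ideal of $Y$. The module it generates under the holomorphic Weyl algebra satisfies (i).

\medskip
{\bf (ii)$\Rightarrow$(iv).} Extend $M$ to a regular holonomic module $\overline M$ on $\P^N$. By Kashiwara's theorem \cite{Ka}, the sheaf of $D$-linear maps from $\overline M$ to distributions is a regular holonomic module on the conjugate manifold, with the same support. It is algebraic, so it has a non-zero section over $V$ with a pole of finite order at infinity. This section is a non-zero $D$-linear map from $M$ to tempered distributions on $V$. It is injective because $M$ is simple, and any non-zero element of its image satisfies (iv). $\square$

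\section{From lacunary varieties to amplitudes}

{\bf Lemma 4.1.} {\it Let $X$ be lacunary, of dimension $r\ge1$ and degree $d$. There are an integer $m$ and a rational number $k\le r+1$ with the following property. Near each point of a dense Zariski open subset of $C$ there is a non-zero holomorphic form $\omega$ of top degree, homogeneous of degree $k$, such that $\omega\,\delta_C$ is killed by the $m$-th power of the ideal of $\hat C$. Moreover $k\le r$ if $k_0d>1$, where $k_0\in(0,1]$ and $k_0\equiv k \bmod\Z$.}

{\bf Proof.} Take $M\in\CC(C,\hat C)$ as in Theorem 1.2(ii), and let $\LL$ be its local system.

{\it Step 1: $\LL$ extends to a conical open set.} Suppose that $\LL$ has non-trivial monodromy around an irreducible divisor $E\subset C$ which is not a cone. Then the conormal variety of $E$ lies in $SS(M)$. By (\ref{ss}), the conormal space $N_x$ of $E$ at a general point $x$ is a linear subspace of $\hat C$. It contains the conormal space of $C$ at $x$. The multiples of such points $x$ are dense in $C$. So by biduality $N_x$ contains a smooth point $y$ of $\hat C$ with $T_y\hat C\subset x^\perp$. Hence $N_x\subset x^\perp$, and $E$ is tangent to the Euler field. This is a contradiction.

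{\it Step 2: a variation of Hodge structure.} Being of geometric origin, $M$ is a direct summand of the complexification of a pure polarizable Hodge module $\mathcal H$ with strict support $C$ \cite{Sa1}. Isotypic components are sub-variations \cite[1.13]{De2}. So we may assume that all simple summands of $\mathcal H$ are conjugate to $M$ under automorphisms of the coefficient field. Condition (iii) is invariant under these automorphisms, so $\mathcal H\in\CC(C,\hat C)$.

The underlying variation lives on a conical open set. On each orbit of $\C^*$ its period map is constant and its monodromy has finite order. So it splits according to the eigenvalues of this monodromy. Let $F$ be the smallest non-zero step of the Hodge filtration, and let $F'$ be a non-zero eigensummand of $F$, of rank $\rho$. The homogeneous sections of $F'$ have degrees in $k_0+\Z$ for some rational $k_0\in(0,1]$.

{\it Step 3: vanishing.} Let $\tilde X\to X$ be a resolution on which the boundary is a normal crossing divisor $\Delta$, and let $H$ be the hyperplane class. The total space $\tilde C$ of $\O(-H)$ has a proper birational map $\sigma$ to $C$. Let $\mathcal S$ be the canonical sheaf of $\tilde C$, tensored with the extension of $F$ inside Deligne's lattice with residues in $(-1,0]$. Saito's theorem \cite{Sa2} says that $R^i\sigma_*\mathcal S=0$ for $i>0$, and that $\sigma_*\mathcal S$ is the lowest Hodge piece of $\mathcal H$. The latter is a subsheaf of the $D$-module $\mathcal H$, killed by the ideal of $C$.

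The summand of $\mathcal S$ given by $F'$ pushes forward to $\tilde X$ as a sum of vector bundles $\EE_k$, $k\in k_0+\Z_{\ge0}$. Here $\EE_k$ consists of the forms homogeneous of degree $k$, and $\EE_{k+1}=\EE_k(H)$. Since $C$ is affine, these bundles have no higher cohomology. So $h^0(\EE_k)=\chi(\EE_k)$.

{\it Step 4: non-vanishing.} Choose a general linear function $\ell$. Then $\EE_k=\omega_{\tilde X}\otimes F_k$, where $F_k$ extends the restriction of $F'$ to the slice $\ell=1$. The exponents of this extension lie in $(-1,0]$ along $\Delta$, and are equal to $-k$ along $\ell=0$.

Let $\Gamma\subset\tilde X$ be the curve cut out by $r-1$ general hyperplanes. The degree of $F_k$ on $\Gamma$ is the integral of the Chern form of the Hodge metric, minus the sum of the exponents. This form is semipositive; see \cite{Pe}. So the degree is at least $kd\rho$. Adjunction and Riemann--Roch give
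$$\sum_{i=0}^{r-1}(-1)^i\binom{r-1}{i}\chi(\EE_{k-i})=\chi(\EE_k|_\Gamma)\ge\rho\big((k-r+1)d-1\big).$$
The right side is positive for $k=k_0+r$. If $k_0d>1$, it is already positive for $k=k_0+r-1$. Hence some $\EE_k$ with $k$ in the required range has a non-zero section.

This section is an element of $\mathcal H$, so it is killed by a power of the ideal of $\hat C$. Pairing with a local flat section of the dual local system is a $D$-linear map. A suitable flat section gives the form $\omega$. $\square$

\medskip
{\bf Proof of (c)$\Rightarrow$(b).} Apply Lemma 4.1 to a very general $X_t$. Here $r\ge1$, because the dual of a point has dimension $n$. There are countably many pairs $(m,k)$, so one pair serves for a set $T'$ as in Lemma 2.2.2. Comparing degrees of homogeneity, we see that $\omega\,\delta_{C_t}$ is a specialization $\Psi_t$ with
$$b=k-\frac n2-1 .$$
Lemma 2.2.2 shows that $b\in\Z_{\ge0}$, and gives $g\ne0$ with $A_jg=0$ for $j>b$.

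If $\nu\ge1$, then $k\le r+1\le n$, so $b\le\frac n2-1$. If $\nu=0$ and $d\ge3$, then $k_0\ge\frac12$ because $b$ is an integer. So again $k\le n$. In the remaining case $\Sigma$ is a quadric, which is admissible by \cite[Theorem 5.1.1]{KO}. $\square$

\section{From amplitudes to lacunary varieties}

Let $g\in\O_a$ be non-zero with $S_k(g)=0$ for $k>b_0$, where $b_0\ge0$. If $\Sigma$ is algebraic, apply Lemma 2.2.1 with $\nu=0$ and $Q=g$. Together with Theorem 1.2 this gives (c).

From now on $\Sigma$ is not algebraic. We shall construct a fibration of $\Sigma$ with algebraic fibres, and a family of amplitudes to which Lemma 2.2.1 applies.

\subsection{Gaps in the expansion}

The operator $z=f-\hbar^2\d_\hbar$ is the action of $\d/\d(\hbar^{-1})$ on the amplitude of $Ge^{f/\hbar}$. It commutes with the $\xi_i$ and preserves $\O_a$. Differentiate (\ref{sp}) in $\eta$ and in $\hbar$. This shows that each of $S\xi_iS^{-1}$ and $SzS^{-1}$ is a function plus $\hbar$ times a first order operator in $\d_\xi$ and $\hbar\d_\hbar$, with coefficients in $\O$.

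Consequently, for a polynomial $P(\xi,z)$ of degree $\le d$, the operator $SPS^{-1}$ does not lower the order in $\hbar$, and it raises the degree in $\hbar$ by at most $d$. In particular
\begin{equation}\label{Pg}
S_k\big(P(\xi,z)g\big)=0\qquad\text{for }k>b_0+\deg P .
\end{equation}
We shall write $P=\sum_jP_j(\xi)(z-f)^j$. Here $P_j$ is the restriction of $\d_z^jP/j!$ to $\Sigma$. Only the terms with $j\le a$ act non-trivially on $\O_a$.

\medskip
{\bf Lemma 5.1.1.} {\it Let $B$ be large in terms of $n$ and $a$. If $G\in\O_a$ and $S_k(G)=0$ for $B<k\le2B$, then $S_k(G)=0$ for all $k>B$.}

{\bf Proof.} Otherwise $S(G)=G'+G''$, where $G'$ has degree $\le B$ in $\hbar$, and $G''=\hbar^\kappa(v+O(\hbar))$ with $\kappa>2B$ and $v\ne0$. Take a point where $v\ne0$ as the origin. Give $\xi_i$ weight $1$ and $\hbar$ weight $2$; the weight of a series is the least weight of its monomials. Since $A_k$ has order $\le2k$, neither $S$ nor $S^{-1}$ lowers weights.

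Put $d=\kappa-B-1$, so that $d\ge B$ and $\kappa\le2d+1$. There is a non-zero $P$ of degree $\le d$ such that $P_0,\dots,P_a$ vanish to order $>2\kappa+2d+2a$ at the origin. Indeed, these are $O(d^n)$ linear conditions on a space whose dimension grows like $d^{n+1}$. Then $PG$ has weight $>2\kappa+2d$, and so does
$$S(PG)=SPS^{-1}G'+SPS^{-1}G'' .$$
The first summand has degree $<\kappa$ in $\hbar$, and the second is divisible by $\hbar^\kappa$. So the second has weight $>2\kappa+2d$, and therefore so does $PS^{-1}G''$.

On the other hand, $P$ has multiplicity $\le d$ at every point. Hence $\mu=\min_j(\ord P_j+2j)$ is at most $2d$. The series $S^{-1}G''$ begins with $v(0)\hbar^\kappa$. So the part of weight $2\kappa+\mu$ in $PS^{-1}G''$ is
$$v(0)\sum_j(-1)^j\,\kappa(\kappa+1)\cdots(\kappa+j-1)\,[P_j]_{\mu-2j}\,\hbar^{\kappa+j},$$
where brackets denote homogeneous components. This is not zero, a contradiction. $\square$

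\subsection{A foliation with algebraic leaves}

Let $\PP_b$ be the space of restrictions to $\Sigma\subset\C^{n+1}$ of polynomials of degree $\le b$. For a point $q\in\Sigma$ let $j(b,m)$ be the dimension of the image of $\PP_b$ in $\O_q/\mathfrak m_q^m$.

\medskip
{\bf Proposition 5.2.1.} {\it After shrinking, $\Sigma$ has product coordinates $(t,u)$ with $\nu\ge1$, such that the very general fibre $\Sigma_t$ is algebraic. For a very general point $q$ of such a fibre there is $c>0$ with the following property: for every integer $\lambda\ge1$,
\begin{equation}\label{many}
j(4b,2\lambda b)\ge c\,\lambda^\nu b^n\qquad\text{for infinitely many }b .
\end{equation}}

Steps 1 and 2 below adapt to a transcendental germ the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL} and the foliations of Hwang and Keum \cite{HK}.

\medskip
{\bf Proof.} {\it Step 1: base loci.} Take $\Sigma$ to be a ball. Regard elements of $\O\otimes\PP_b$ as functions $P(p,q)$ on $\Sigma\times\Sigma$. Let $\mathcal B_\lambda$ be the common zero set, over all $b$, of those which vanish to order $>\lambda b$ on the diagonal. These analytic sets contain the diagonal and increase with $\lambda$. They are proper subsets because $\dim\PP_b$ grows like $b^{n+1}$.

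For very general $p$, every element of $\PP_b$ with order $m$ at $p$ extends to a function $P$ as above with order $\ge m$ on the diagonal. So the slice $\mathcal B_\lambda(p)$ is cut out by the elements of the spaces $\PP_b$ with $\ord_p>\lambda b$.

Let $\phi$ be a local biholomorphism with graph in $\mathcal B_\lambda$. If $P$ has order $\ge m$ on the diagonal, then $\d_p^\alpha P$ vanishes on the graph for $|\alpha|<m-\lambda b$. The directions $\d_p$ are transversal to the graph. Hence, for very general $p$,
\begin{equation}\label{ekl}
\ord_{\phi(p)}P\ge\ord_pP-\lambda b\qquad(P\in\PP_b).
\end{equation}
In particular, a composite of two such maps has graph in $\mathcal B_{2\lambda}$.

{\it Step 2: the foliation.} Among the irreducible components of all the $\mathcal B_\lambda$ which contain the diagonal, choose one, $Z\subset\mathcal B_{\lambda_0}$, of the largest dimension $n+r$. Then $r<n$.

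Resolve $Z$ and lift an open piece of the diagonal to the resolution. The first projection is a submersion along this lift. We obtain a holomorphic map $\phi(p,\sigma)$, with $\sigma$ in a ball in $\C^r$, such that $\phi(p,0)=p$ and $(p,\phi(p,\sigma))\in Z$. It has generic rank $r$ in $\sigma$.

The points $(p,\phi(\phi(p,\sigma),\sigma'))$ lie in one component of $\mathcal B_{2\lambda_0}$, and this component contains the diagonal. So the composite has rank $\le r$ in $(\sigma,\sigma')$. With $q=\phi(p,\sigma)$, this says that generically
$${\rm im}\,\d_\sigma\phi(p,\sigma)=\big(\d_q\phi(q,\sigma')\big)^{-1}\,{\rm im}\,\d_{\sigma'}\phi(q,\sigma') .$$
Fix a general $\sigma'$. The right side is then a meromorphic field of $r$-planes in $q$. The left side shows that an $r$-dimensional integral manifold passes through a general point. So the field is integrable.

Shrink $\Sigma$ to a product with coordinates $(t,u)$ whose fibres are the leaves, and put $\nu=n-r$. Then $\Sigma\times_T\Sigma\subset\mathcal B_{\lambda_0}$. By the maximality of $r$, this set is a component of $\mathcal B_\lambda$ for every $\lambda\ge\lambda_0$.

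Apply (\ref{ekl}) to translations in $u$. For very general $p$, every $P\in\PP_b$ then vanishes to order $\ge\ord_pP-\lambda_0b$ along the leaf through $p$. So the initial form of $P$ at $p$ has degree $\le\lambda_0b$ in $u$. At a very general point we get
\begin{equation}\label{upper}
j(b,m)\le m^\nu(\lambda_0b+1)^r .
\end{equation}

{\it Step 3: a lower bound.} Fix a very general $p$, with leaf $Y$, and let $I$ be the ideal of $Y$. For each $\lambda\ge1$ the leaf is a component of $\mathcal B_{\lambda+\lambda_0}(p)$. So finitely many polynomials with $\ord_p>(\lambda+\lambda_0)\cdot$degree cut out $Y$ near its general point. Raise them to powers so that they have a common degree bound $b_\lambda$. By Step 2 they generate an ideal
$$\mathfrak a_\lambda\subset I^{\lambda b_\lambda},$$
whose radical is $I$ near a general point of $Y$. We regard sheaves supported on $Y$ as modules over functions of $u$. Let $\rho$ be the generic rank of $\O/\mathfrak a_1$.

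Fix $\lambda$, and choose $e$ with $\mathfrak a_1^e\subset\mathfrak a_\lambda$ generically on $Y$. Let $b$ be a large multiple of $b_\lambda$, and put $m=\lambda b$. The ideals
$$\mathfrak a_\lambda^i\mathfrak a_1^l+\mathfrak a_\lambda^{i+1}+I^m\qquad(0\le i<b/b_\lambda,\quad 0\le l\le e)$$
form a filtration of $\O/I^m$. Refine it by adding generators one at a time. Each successive quotient is then cyclic, killed by $\mathfrak a_1$, and generated by a polynomial of degree $\le b+eb_1\le2b$. Each has rank $\le\rho$, while the total rank is at least $m^\nu/\nu!$. So at least $m^\nu/(\nu!\rho)$ of the quotients have positive rank.

Take $q\in Y$ very general, and centre $u$ at $q$. All the quotients, for all $\lambda$ and $b$, are then free over $\C\{u\}$. So the filtration stays exact modulo $(u)^m$. Each non-zero quotient, reduced modulo $(u)^m$, maps onto $\O_{Y,q}/(u)^m$.

Multiply the generators by $\PP_{2b}$, and use $\mathfrak m_q^{2m}\subset I^m+(u)^m$. We obtain
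\begin{equation}\label{lower}
j(4b,2\lambda b)\ge\frac{(\lambda b)^\nu}{\nu!\,\rho}\ j_Y(2b,\lambda b),
\end{equation}
where $j_Y$ is defined like $j$, for $Y$ in place of $\Sigma$. Polynomials of degree $<b$ in $r$ linear coordinates on $Y$ show that $j_Y(2b,\lambda b)\ge b^r/r!$. This proves (\ref{many}).

{\it Step 4: the leaf is algebraic.} By (\ref{upper}) and (\ref{lower}), we have $j_Y(2b,\lambda b)\le c'b^r$ for all large multiples $b$ of $b_\lambda$, with $c'$ independent of $\lambda$.

Suppose that $Y$ is not algebraic. Counting dimensions, we find a polynomial $R$ whose restriction to $Y$ has finite order $\mu\ge\lambda\deg R$ at $q$. Take $b$ divisible by $\mu$. Then $R^{b/\mu}$ has order $b$ and degree $\le b/\lambda$. Multiply its powers with exponents $0,\dots,\lambda-1$ by the polynomials of degree $<b$ used above. The products have degree $\le2b$ and independent jets of order $<\lambda b$. Thus $j_Y(2b,\lambda b)\ge\lambda b^r/r!$, which is impossible for large $\lambda$. $\square$

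\subsection{Proof of (a)$\Rightarrow$(c)}

Use the coordinates of Proposition 5.2.1, and let $\mathbb K$ be the field of meromorphic functions on $T$. Consider the $\mathbb K$-span of the amplitudes $P(\xi,z)g$ with $\deg P\le4b$, and choose a basis $g_1,\dots,g_e$ among them. This span lies in the span of the products $\PP_{4b}\cdot(z-f)^jg$ with $j\le a$. The very general fibre is algebraic of dimension $r$, so $e=O(b^r)$. Here and below the implied constants do not depend on $b$ or $\lambda$.

Put $B=b_0+4b$ and consider the equations
\begin{equation}\label{sys}
S_k\Big(\sum_{i=1}^eg_i\,h_i(t)\Big)=0,\qquad B<k\le2B .
\end{equation}
Expanded in powers of $u$, they form a linear system of differential equations on $T$ for $h_1,\dots,h_e$, of order $\kappa=O(b)$. Regard it as a matrix with $e$ columns over the Ore domain $\mathbb K\langle\d_t\rangle$. We claim that its rank is less than $e$ for arbitrarily large $b$.

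Suppose that the rank is $e$, and choose $e$ independent rows. Let $m=2\lambda b>\kappa$. The derivatives of these rows of order $<m-\kappa$ are linearly independent over $\mathbb K$. So at a very general point of $T$, the jets of order $<m$ of solutions form a space of dimension at most
$$e\left[\binom{m-1+\nu}{\nu}-\binom{m-1-\kappa+\nu}{\nu}\right]=O(e\,\kappa\,m^{\nu-1})=O(\lambda^{\nu-1}b^n).$$

By (\ref{Pg}), each amplitude $P(\xi,z)g=\sum g_ih_i$ gives a solution of (\ref{sys}). The $h_i$ are holomorphic at the very general point $t(q)$. The coefficient of the lowest power of $\hbar$ in $P(\xi,z)g$ is $P|_\Sigma$ times the corresponding coefficient of $g$, which does not vanish at $q$. So the jets of the $h_i$ determine the jet of $P|_\Sigma$ at $q$. Hence $j(4b,2\lambda b)=O(\lambda^{\nu-1}b^n)$. If $\lambda$ is large, this contradicts (\ref{many}) for infinitely many $b$, and the claim follows.

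Take such a $b$, large enough for Lemma 5.1.1. The matrix kills a non-zero column $(R_1,\dots,R_e)$ of elements of $\mathbb K\langle\d_t\rangle$. Shrink $T$ to avoid their poles and put $Q=\sum g_iR_i$. This is a family of amplitudes, and it is non-zero because the $g_i$ are independent over $\mathbb K$.

We have $S_kQ=0$ for $B<k\le2B$, and therefore for all $k>B$ by Lemma 5.1.1. Lemma 2.2.1 now shows that $\dim X_t^\vee=r$ and that $(C_t,\hat C_t)$ satisfies condition (i) of Theorem 1.2. So $X_t$ is lacunary, with a local system of geometric origin. This completes the proof of Theorem 1.1. $\square$

\medskip
{\bf Remark 5.3.1.} If $\Sigma$ is terminating but not algebraic, then $\nu\ge1$. By Lemma 2.2.2 the amplitude in (b) can then be multiplied by an arbitrary function of $t$. Thus $\Sigma$ is algebraic whenever the amplitudes in (b) form a non-zero space of finite dimension at a general point. For $n\le3$ this is Conjecture 9.3 of \cite{KO}.

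\section{Examples and consequences}

\subsection{Some lacunary varieties}

{\bf Example 6.1.1.} Let $\Sigma=\mathcal A/\pm1$ be a Kummer quartic, and let $\LL$ be the sign local system of the double cover, pulled back to the cone. We compute Euler characteristics with $\LL$ placed in degree $0$.

The odd part of the cohomology of $\mathcal A$ is $H^1\oplus H^3$, so $\Sigma$ contributes $-8$. A plane section has genus $3$ and its double cover has genus $5$, so it contributes $-4$. Thus the affine part $C\cap H$ of $\Sigma$ contributes $-4$. The whole cone $C$ contributes the stalk of $\IC(\LL)$ at the vertex. This stalk is $H^1(\mathcal A)$, which again gives $-4$. Hence $\chi(C\setminus H,\IC(\LL))=0$, and $\Sigma$ is admissible. This gives a conceptual proof of admissibility, as requested in \cite[Remark 5.6.2]{KO}.

{\bf Example 6.1.2.} Linear subspaces are lacunary. Families of lines in $\P^3$ give the ruled surfaces of \cite[Section 5.3]{KO}.

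The nilpotent cone of $\mathfrak{sl}_m$ is self-dual and has codimension $m-1$. It carries a cuspidal local system, whose intersection complex has Fourier transform supported on the nilpotent cone \cite{Lu}. So it is lacunary. Take any holomorphic family of its linear transforms with $m-2$ parameters. If the family sweeps out a hypersurface with non-degenerate Gauss map, then this hypersurface is terminating.

\subsection{Nodal hypersurfaces}

{\bf Theorem 6.2.1.} {\it Let $n\ge2$. Let $\Sigma\subset\P^{n+1}$ be a hypersurface of degree $d\ge3$ whose singular points, if any, are ordinary double points. Then $\Sigma$ is terminating if and only if it is the Cayley cubic surface, a Kummer quartic surface or the Segre cubic threefold.}

These three are admissible by Theorems 5.5.1, 5.6.1 and 5.9.1 of \cite{KO}. So the theorem answers the question on hypersurfaces with many double points in \cite[Section 9, item 3]{KO}. It also proves Conjecture 9.4 there, because smooth quadrics have infinitely many independent amplitudes for $n\ge2$.

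\medskip
{\bf Proof.} Suppose that $\Sigma$ is terminating and has $\mu$ nodes. Let $\tilde\Sigma$ be the blow-up of the nodes, with exceptional divisor $E$. The Gauss map becomes a birational morphism $\gamma:\tilde\Sigma\to\widehat\Sigma$, given by the class $\hat H=(d-1)H-E$.

Take $M\in\CC(C,\hat C)$ as in Theorem 1.2(ii). It is monodromic by Step 1 of Lemma 4.1. So its Fourier transform $\hat M$ is regular \cite{Br}. It is also simple, with support $\hat C$.

Let $R\subset\tilde\Sigma$ be a prime divisor not contracted by $\gamma$. We claim that $\gamma$ is an immersion at a general point of $R$.

Suppose not. A transversal slice to $\gamma(R)$ then meets $\widehat\Sigma$ in a plane curve germ with a singular branch. Consider the intersection complex of a local system of rank $\rho$ on a germ with branches of multiplicities $m_i$. By the index formula, the conormal space of the origin has multiplicity $\sum(m_i\rho-\rho_i)$ in its characteristic cycle. Here $\rho_i\le\rho$ is the dimension of the monodromy invariants on the $i$-th branch. In our case this number is positive. So $SS(\hat M)$ contains the conormal variety of the cone over $\gamma(R)$, and (\ref{ss}) gives
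$$\gamma(R)^\vee\subset\Sigma .$$

If $R$ is exceptional, then $\gamma(R)^\vee$ is the quadric tangent cone at a node, which is not contained in $\Sigma$. Otherwise let $x\in R$ be general. The kernel of $d\gamma$ at $x$ is a direction transversal to $R$. By the symmetry of the second fundamental form, the line through $x$ in this direction consists of the hyperplanes tangent to $\gamma(R)$ at $\gamma(x)$. These lines sweep out a set of dimension $n$. So $\gamma(R)^\vee=\Sigma$, which contradicts biduality. The claim is proved.

Let $\Gamma\subset\tilde\Sigma$ be the preimage of a general plane, a smooth curve of class $\hat H^{n-1}$. By the claim, it is immersed in that plane. Its tangent lines are the traces of the hyperplanes $x^\perp$, $x\in\Gamma$. A dimension count shows that none of these hyperplanes contains the plane. So the class of the plane curve is $H\cdot\Gamma$, and Pl\"ucker's formula reads
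$$H\cdot\Gamma=\big(K_{\tilde\Sigma}+(n+1)\hat H\big)\cdot\Gamma .$$
We have $K_{\tilde\Sigma}=(d-n-2)H+(n-2)E$. Also $H\cdot\Gamma=d(d-1)^{n-1}$ and $E\cdot\Gamma=2\mu$. Therefore
$$6\mu=(n+2)\,d\,(d-2)(d-1)^{n-1}.$$
The degree $d(d-1)^n-2\mu$ of $\widehat\Sigma$ is positive, which gives $(n-1)(d-2)<3$. So $(n,d,\mu)$ is $(2,3,4)$, $(2,4,16)$ or $(3,3,10)$. These numbers characterize the three hypersurfaces \cite{Do}. $\square$

\subsection{Amplitudes as periods}

Theorem 1.1 provides {\it some} amplitude of geometric origin. In the absence of lines this holds for all amplitudes.

\medskip
{\bf Theorem 6.3.1.} {\it Let $\Sigma$ be algebraic, and suppose that $\widehat\Sigma$ is not covered by lines. There is a dense open $U\subset C$ on which every finitely generated $M\in\CC(C,\hat C)$ is a regular connection, with irreducible factors of geometric origin.}

The theorem applies to the module $D\psi$ of any terminating amplitude. So such an amplitude is a solution of a connection of this kind.

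\medskip
{\bf Proof.} Let $U$ be a dense open set of smooth points $x$ such that no line of $\widehat\Sigma$ passes through $\gamma(x)$. The fibre of $SS(M)$ over $x\in U$ is a cone in $\hat C$. By Kashiwara's equivalence it is stable under translation by the conormal line. So it is contained in that line, and $M$ is a connection on $U$. Passing to subquotients, we may assume that this connection is irreducible.

Fix $p\in U$. A non-zero functional on the fibre $M_p$ gives a morphism $M\to\delta_p[n+1]$. Apply Lemma 3.2.2 to $\delta_p$ with $j=n+1$. The morphism factors through $K[n+1]$, where $K$ is a complex with cohomology in $\CC(C,\hat C)$. This cohomology is of geometric origin, because $K$ is a truncation of the restriction of some $K_k$ to $V\times\{p\}$.

On $U$ the cohomology of $K$ consists of connections, and taking the fibre at $p$ is exact on connections. So our functional factors through $M_p\to H^{n+1}(K)_p$. Hence the map $M|_U\to H^{n+1}(K)|_U$ is non-zero, and therefore injective. $\square$

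\section{An application to finite fields}

Let $X$ and $Y$ be as in Theorem 1.2 and defined over $\Q$, and fix models over $\Z$. Put $N=\dim V$. Write $\hat\varphi$ for the unitary Fourier transform of a function $\varphi$ on $\F_q^N$, and $\|\cdot\|$ for the $\ell^2$ norm.

\medskip
{\bf Theorem 7.1.} {\it {\bf 1)} Suppose that the conditions of Theorem 1.2 fail. Then there are a dense open $U\subset X$ and constants $c,\varepsilon>0$ such that
$$\|\hat\varphi|_{Y(\F_q)}\|\le c\,q^{-\varepsilon}\|\varphi\|$$
for all finite fields of large characteristic and all $\varphi$ supported on $U(\F_q)$.

{\bf 2)} Suppose that they hold. Then for infinitely many primes $p$ there is a power $q_0$ of $p$ with the following property. For $q=q_0^m$ there are functions $\varphi_q$ supported on $X(\F_q)$, with $\hat\varphi_q$ supported on $Y(\F_q)$. As $m\to\infty$ we have $\|\varphi_q\|\to1$, while the norm of $\varphi_q$ on any proper closed subset of $X$ tends to $0$.}

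Thus an algebraic function over $\Q$ is terminating exactly when the uncertainty principle in 1) fails for the pair of cones $(C,\hat C)$.

\medskip
{\bf Proof.} A complex $K$ on $\A^1\times W$ has constant cohomology on the lines $\A^1\times\{\mathrm{pt}\}$ if and only if $K\to{\rm pr}^!{\rm pr}_!K$ is an isomorphism. This map commutes with base change. So the property passes from characteristic zero to large characteristic. It implies that the trace function is constant on the lines.

1) Put $j=3N+3$. By Lemmas 3.2.2 and 3.3.1 there are $k\ge1$ and $U$ such that $H^i(K_k)$ vanishes on $U\times V$ for $i\le j$. By Lemma 3.2.1, the modules $H^i(B_k)$ with $i\le j$ are constant along $\A^1$ over $U\times V$.

The Verdier dual of the de Rham complex of $B_k$ is $R\pi_!\C_Z[a]$, where $a=(2k+1)N$. So over $U\times V$ the perverse cohomology of $R\pi_!\C_Z$ in degrees $\ge a-j$ is constant along $\A^1$. Perverse sheaves have no ordinary cohomology in positive degrees. Hence $R^l\pi_!\C_Z$ is also constant along $\A^1$ for $l\ge a-j$.

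Let $\Pi_X$ be the orthogonal projection onto functions supported on $X$. Let $\Pi_Y$ be the projection onto functions with Fourier transform supported on $Y$. Put $\Theta=\Pi_X\Pi_Y\Pi_X$. A matrix entry of $\Theta^k$ is $q^{-kN}$ times the sum of an additive character of $\Phi$, taken over the points of $Z$ with given $x^{(0)}$ and $x^{(k)}$.

Let these two points lie in $U$. Apply the trace formula on the fibres of $\pi$, and then sum over $\A^1$. The terms with $l\ge a-j$ contribute zero. By Deligne's theorem \cite{De1}, the others contribute $O(q\cdot q^{(a-j-1)/2})$. So the entry is $O(q^{(N+1-j)/2})=O(q^{-N-1})$.

For a unit vector $\varphi$ supported on $U$, the positivity of $\Theta$ now gives
$$\|\Pi_Y\varphi\|^{2k}=\langle\Theta\varphi,\varphi\rangle^k\le\langle\Theta^k\varphi,\varphi\rangle=O(q^{-1}).$$

2) Let $P$ be the Verdier dual of the perverse sheaf in (ii). Then $Ry_!P$ has constant cohomology for every $y\notin Y$. Since $P$ is of geometric origin, \cite[6.1--6.2]{BBD} specializes it, for infinitely many $p$, to a pure and geometrically simple perverse sheaf over some $\F_{q_0}$. The specialization has support $X$ and the same constancy property.

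Let $\varphi_q$ be its trace function, normalized to weight $0$. For $y\notin Y$ the sum of $\varphi_q$ over the hyperplane $x\cdot y=c$ does not depend on $c$. So $\hat\varphi_q(y)=0$. The statements about norms are the orthogonality relations for simple perverse sheaves \cite[1.7]{Kz}. $\square$

\section{Open questions}

{\bf 1.} Is every terminating function admissible when $n\ge4$? For algebraic $\Sigma$, the argument of Section 4 shows that any non-zero section of $\EE_{(n+2)/2}$ gives an admissible pair. What we lack is a non-vanishing theorem in this degree.

{\bf 2.} In the situation of Theorem 6.3.1, is the monodromy always finite? This would make all amplitudes algebraic functions.

{\bf 3.} Theorem 1.1 reduces the list of terminating functions to a list of lacunary varieties. Which of these cannot be swept out by smaller ones as in (c), and how many of them come from cuspidal sheaves?

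{\bf 4.} Do the conditions of Theorem 1.2 also give distributions over $p$-adic fields, in the setting of \cite{EKP}?

\begin{thebibliography}{99}

\bibitem{Ag} M. Agranovsky, {\it Locally polynomially integrable surfaces and finite stationary phase expansions}, arXiv:1901.03976.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\it Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{Br} J.-L. Brylinski, {\it Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem{De1} P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137--252.

\bibitem{De2} P. Deligne, {\it Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Birkh\"auser, 1987, 1--19.

\bibitem{Do} I. Dolgachev, {\it Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

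\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, {\it Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.

\bibitem{EKP} P. Etingof, D. Kazhdan, A. Polishchuk, {\it When is the Fourier transform of an elementary function elementary?}, Selecta Math. 8 (2002), 27--66.

\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, {\it $D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{HK} J.-M. Hwang, J. Keum, {\it Seshadri-exceptional foliations}, Math. Ann. 325 (2003), 287--297.

\bibitem{IT} Y. Ito, K. Takeuchi, {\it On irregularities of Fourier transforms of regular holonomic $D$-modules}, arXiv:1801.07444.

\bibitem{Ka} M. Kashiwara, {\it Regular holonomic $D$-modules and distributions on complex manifolds}, Adv. Stud. Pure Math. 8 (1987), 199--206.

\bibitem{Kz} N. Katz, {\it Moments, monodromy, and perversity}, Ann. of Math. Studies 159, Princeton University Press, 2005.

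\bibitem{KO} M. Kontsevich, A. Odesskii, {\it When the Fourier transform is one loop exact?}, arXiv:2306.02178.

\bibitem{Lu} G. Lusztig, {\it Fourier transforms on a semisimple Lie algebra over $\F_q$}, Lecture Notes in Math. 1271 (1987), 177--188.

\bibitem{Ma} B. Malgrange, {\it Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses 19, SMF, 2005.

\bibitem{Pe} C. Peters, {\it A criterion for flatness of Hodge bundles over curves and geometric applications}, Math. Ann. 268 (1984), 1--19.

\bibitem{Sa1} M. Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.

\bibitem{Sa2} M. Saito, {\it On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2 (1991), 509--517.

\end{thebibliography}

\end{document}
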